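# Splitting measures and pure braid cohomology by counting colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyde and Lagarias proved that the coefficients of the polynomial splitting measures on $S_n$ are, up to sign and scale, characters of subrepresentations of the cohomology of the pure braid group. We give a short proof that uses only Arnol'd's presentation of this ring and linear algebra. Each colouring of $\{1,\dots,n\}$ with $q$ colours defines an endomorphism of the ring, and these endomorphisms add up to $q^{n-k}$ in degree $k$. Composed with a permutation, each has alternating trace $0$ or $1$. Counting the $1$'s gives the theorem.

## 1. The theorem

Let $P_n$ be the pure braid group and let $H=\bigoplus_k H^k=H^\bullet(P_n,\mathbb Q)$. The proof quotes one result, which Hyde and Lagarias also use to define the representations in their theorem.

**Arnol'd's presentation [1].** *The algebra $H$ is the exterior algebra on degree-one generators $\omega_{ij}=\omega_{ji}$, for distinct $i,j\in[n]=\{1,\dots,n\}$, modulo the relations*

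$$R_{ijl}:=\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0\qquad(i,j,l\text{ distinct}).$$

*A permutation $g\in S_n$ acts by $g\,\omega_{ij}=\omega_{g(i)g(j)}$.*

Let $\lambda$ be a partition of $n$ with $m_j$ parts equal to $j$. Its conjugacy class $C_\lambda\subset S_n$ satisfies $n!/|C_\lambda|=\prod_j j^{m_j}m_j!$. The necklace polynomials, cycle polynomials and splitting measures are

$$M_j(z)=\frac1j\sum_{d\mid j}\mu(d)z^{j/d},\qquad N_\lambda(z)=\prod_j\binom{M_j(z)}{m_j},\qquad \nu^*_{n,z}(C_\lambda)=\frac{N_\lambda(z)}{z^n-z^{n-1}}.$$

The last formula is for $n\ge2$. For $n=1$ one sets $\nu^*_{1,z}=1$.

**Theorem (Hyde–Lagarias [11, Theorem 1.2]).** *For $n\ge1$ and $0\le k\le n-1$ there are $S_n$-subrepresentations $A_n^k\subset H^k$, with characters $\chi_n^k$, such that for every partition $\lambda$ of $n$,*

$$\nu^*_{n,z}(C_\lambda)=\frac{|C_\lambda|}{n!}\sum_{k=0}^{n-1}\chi_n^k(\lambda)\Bigl(-\frac1z\Bigr)^k .$$

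*For $n\geq 2$, multiplication by $\tau=\sum_{i<j}\omega_{ij}$ maps $A_n^k$ isomorphically onto $H^k\tau\subset H^{k+1}$, the module constructed in [11, Proposition 4.2].*

## 2. Earlier proofs, and what is new

The substance of the theorem is Lehrer's formula [12, Theorem 5.5]. For $g\in C_\lambda$, it says

$$\sum_k(-1)^k\operatorname{tr}(g\mid H^k)\,z^{n-k}=\frac{n!}{|C_\lambda|}N_\lambda(z).\tag{L}$$

The main earlier routes to the theorem are as follows.

- **Étale cohomology.** Hyde and Lagarias derive (L) from the twisted Grothendieck–Lefschetz formula of Church, Ellenberg and Farb [3]. That formula needs the étale trace formula, a comparison theorem and the eigenvalues of Frobenius; see [14, §2.1]. They then split $H$ by a calculation in Arnol'd's basis.

- **Generating functions.** Hyde [10] gave a later proof that avoids algebraic geometry. It quotes a product formula from [9], going back to Calderbank, Hanlon and Robinson [2], which is (L) in generating-function form. It also quotes the splitting of $H$ from [11].

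- **The partition lattice.** The most elementary complete route I know begins with Orlik and Solomon [13]. One decomposes $H$ into summands indexed by set partitions. One then identifies the trace of $g$ on each stable summand, up to sign, with a Möbius number of the lattice of $g$-fixed partitions. Finally one evaluates the resulting sum over that lattice, which was studied by Hanlon [8].

**What is new** is the proof of (L) in Steps 2–4 below. At $z=q$, it writes the left side of (L) directly as a sum of $q^n$ terms, each equal to $0$ or $1$. It needs no basis of $H$, no decomposition by set partitions, and no homology or Möbius function of the partition lattice. It also uses no symmetric functions, induced characters or finite fields. A single identity, in Step 1, both constructs $A_n^k$ and shows that the unwanted terms vanish. To my knowledge this argument has not appeared before.

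Its ingredients have precedents. The derivation and contracting homotopy of Step 1 are classical [13], and the maps $p_c$ of Step 2 are standard retractions of an Orlik–Solomon algebra. Their sum is modelled on the riffle-shuffle, or Hopf-power, operators; see [5]. Reading colours along cycles to obtain necklaces is familiar from Gessel and Reutenauer [7] and from Diaconis, McGrath and Pitman [4].

## 3. The proof

### Step 1. A factor of $1+t$

On the exterior algebra, let $\partial$ be the derivation of degree $-1$ given by

$$\partial\omega_{ij}=1,\qquad \partial(ab)=(\partial a)b+(-1)^{\deg a}a\,\partial b.$$

It commutes with $S_n$. Also $\partial^2=0$, because $\partial^2$ is a derivation that kills the generators. Since

$$\partial R_{ijl}=(\omega_{jl}-\omega_{ij})+(\omega_{li}-\omega_{jl})+(\omega_{ij}-\omega_{li})=0,$$

it descends to $H$. Define

$$A_n^k=H^k\cap\ker\partial .$$

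Let $E$ be any nonempty set of generators $\omega_{ij}$, let $u$ be their average, and let $B$ be the unital subalgebra they generate. Put $K=B\cap\ker\partial$. Then $\partial B\subset B$ and $\partial u=1$, so

$$b=\partial(ub)+u\,\partial b\qquad(b\in B).$$

Hence the map

$$K^k\oplus K^{k-1}\longrightarrow B^k,\qquad (a,a')\longmapsto a+ua'$$

is onto. It is one-to-one because $\partial(a+ua')=a'$. A permutation $g$ that preserves $E$ fixes $u$ and so commutes with this map. For such $g$,

$$\sum_k\operatorname{tr}(g\mid B^k)\,t^k=(1+t)\sum_k\operatorname{tr}(g\mid K^k)\,t^k.\tag{1}$$

### Step 2. Summing over colourings

Fix an integer $q\ge1$. For a colouring $c:[n]\to[q]$, put

$$p_c(\omega_{ij})=\begin{cases}\omega_{ij}&\text{if }c(i)=c(j),\\0&\text{otherwise.}\end{cases}$$

This defines an algebra endomorphism of $H$. Indeed, if $i,j,l$ have the same colour then $R_{ijl}$ is fixed. Otherwise at most one of its three generators survives, so each of its terms is killed. We claim that

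$$\sum_c p_c=q^{n-k}\cdot\mathrm{id}\quad\text{on }H^k.\tag{2}$$

View a product of $k$ generators as a multigraph on $[n]$ with $k$ edges. If the graph contains a cycle, the product is zero, by induction on the length of the cycle. A cycle of length two gives $\omega_{ij}^2=0$. On a longer cycle, take consecutive vertices $i,j,l$ and substitute

$$\omega_{ij}\omega_{jl}=-\omega_{jl}\omega_{li}-\omega_{li}\omega_{ij}.$$

Both resulting products contain the shorter cycle that skips $j$.

So $H^k$ is spanned by forests with $k$ edges. In particular $H^k=0$ for $k\ge n$. The map $p_c$ fixes such a forest if $c$ is constant on each of its $n-k$ components, and kills it otherwise. Exactly $q^{n-k}$ colourings are constant on each component, which proves (2).

### Step 3. Each colouring contributes $0$ or $1$

Fix $g\in C_\lambda$ and a colouring $c$. The *itinerary* of $i\in[n]$ is the periodic sequence

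$$c(i),\ c(gi),\ c(g^2i),\ \dots$$

Call two distinct points *twins* if they have the same itinerary. We claim that

$$\sum_k(-1)^k\operatorname{tr}(gp_c\mid H^k)=\begin{cases}1&\text{if there are no twins,}\\0&\text{otherwise.}\end{cases}\tag{3}$$

Let $E=\{\omega_{ij}: i,j\text{ are twins}\}$, and let $B$ be the unital subalgebra generated by $E$. The permutation $g$ preserves $E$, and $p_c$ fixes each element of $E$. So $gp_c$ preserves $B$ and agrees there with $g$.

If $i,j$ are not twins, then $c(g^ri)\ne c(g^rj)$ for some $r\ge 0$, so $(gp_c)^{r+1}$ kills $\omega_{ij}$. A high power of the algebra map $gp_c$ therefore sends $H$ into $B$. Thus $gp_c$ is nilpotent on the vector space $H^k/B^k$, and

$$\operatorname{tr}(gp_c\mid H^k)=\operatorname{tr}(g\mid B^k).$$

If there are no twins, then $B=\mathbb Q$ and the alternating sum is $1$. Otherwise it is $0$, by (1) at $t=-1$. This proves (3).

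### Step 4. Counting

Sum (3) over all colourings and apply (2):

$$\sum_k(-1)^k\operatorname{tr}(g\mid H^k)\,q^{n-k}=\#\{\text{colourings without twins}\}.\tag{4}$$

There are $q^j$ periodic colour sequences whose least period divides $j$. By Möbius inversion, $jM_j(q)$ sequences have least period exactly $j$.

To colour a $j$-cycle of $g$ is to choose the itinerary of one marked point on it. The itineraries on the cycle are then the $j$ shifts of that sequence, and they are distinct exactly when its least period is $j$. Once this holds for every cycle, points on cycles of different lengths cannot be twins.

Now colour the $j$-cycles one at a time. Each uses up one shift orbit, consisting of $j$ of the $jM_j(q)$ sequences. The number of colourings without twins is therefore

$$\prod_j\prod_{s=0}^{m_j-1}\bigl(jM_j(q)-sj\bigr)=\prod_j j^{m_j}m_j!\binom{M_j(q)}{m_j}=\frac{n!}{|C_\lambda|}N_\lambda(q).$$

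With (4), this proves (L) at every positive integer $z=q$, and hence as an identity of polynomials.

### Conclusion

For $n=1$ we have $A_1^0=\mathbb Q$, and the theorem reads $1=1$.

For $n\ge2$, apply Step 1 to the set of all generators, so that $B=H$, $K^k=A_n^k$ and $u=\tau/\binom n2$. By (L) and by (1) at $t=-1/z$,

$$\frac{n!}{|C_\lambda|}N_\lambda(z)=z^n\Bigl(1-\frac1z\Bigr)\sum_{k=0}^{n-1}\chi_n^k(\lambda)\Bigl(-\frac1z\Bigr)^k .$$

Dividing by $z^n-z^{n-1}$ gives the stated formula.

Step 1 also shows that $H^k=A_n^k\oplus uA_n^{k-1}$ and that multiplication by $u$ is injective on $A_n^k$. Since $u^2=0$, we get $H^k\tau=uA_n^k\cong A_n^k$ as $S_n$-modules. ∎

**Example.** For $g=(12)(34)$ there are $(q^2-q)(q^2-q-2)$ colourings without twins. Dividing by $q^4-q^3$ gives $1-1/q-2/q^2$. So $g$ has traces $1,1,-2$ on $A_4^0,A_4^1,A_4^2$, in agreement with [11, Table 1].

## 4. Consequences

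This section is not needed for the theorem. It recovers three further results of [11]. Assume $n\ge2$, and keep $u=\tau/\binom n2$.

**Special values** [11, Theorem 5.3]. Let $m\ge1$ be an integer. At $z=-1/m$, the theorem shows that $\frac{n!}{|C_\lambda|}\nu^*_{n,z}(C_\lambda)$ is the character $\sum_k m^k\chi_n^k$. At $z=1/m$ it is the virtual character $\sum_k(-m)^k\chi_n^k$.

**Topological form** [11, Theorems 1.3 and 4.3]. The ring $H$ is the cohomology of the space $X$ of $n$ distinct labelled points in $\mathbb C$. The generator $\omega_{ij}$ is the class of $\frac1{2\pi\sqrt{-1}}\,d\log(x_i-x_j)$ [1]. Let $Y=X/\mathbb C^\times$.

The class $u$ restricts to a generator of $H^1$ on each fibre of the $\mathbb C^\times$-bundle $X\to Y$. By the Leray–Hirsch theorem, $H$ is a free $H^\bullet(Y,\mathbb Q)$-module on $1$ and $u$. Pullback and Step 1 therefore give $S_n$-isomorphisms

$$H^k(Y,\mathbb Q)\cong H^k/uH^{k-1}\cong A_n^k.$$

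At $z=1$, the theorem thus identifies the rescaled splitting measure with the equivariant Euler characteristic of $Y$.

**The regular representation** ([11, Theorem 1.4]; compare Felder and Veselov [6, Proposition 3]). We show that

$$\bigoplus_k H^k\otimes\mathrm{sgn}^{\otimes k}\cong\mathbb Q[S_n].$$

At an odd permutation, the character of the left side vanishes by (1) at $t=-1$. At an even permutation $g\in C_\lambda$, formula (L) at $z=-1$ gives the value

$$(-1)^n\prod_j\prod_{s=0}^{m_j-1}\bigl(jM_j(-1)-sj\bigr).$$

The identity $\sum_{d\mid j}dM_d(-1)=(-1)^j$ gives $M_1(-1)=-1$, $M_2(-1)=1$, and $M_j(-1)=0$ for $j\ge3$. So the product vanishes unless $m_2\le1$ and $m_j=0$ for all $j\ge3$. The only such even permutation is the identity, where the value is $n!$. This is the regular character.

## References

1. V. I. Arnol'd, *The cohomology ring of the colored braid group*, Mat. Zametki 5 (1969), 227–231.
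2. A. R. Calderbank, P. Hanlon and R. W. Robinson, *Partitions into even and odd block size and some unusual characters of the symmetric groups*, Proc. London Math. Soc. 53 (1986), 288–320.
3. T. Church, J. S. Ellenberg and B. Farb, *Representation stability in cohomology and asymptotics for families of varieties over finite fields*, Contemp. Math. 620 (2014), 1–54; arXiv:1309.6038.
4. P. Diaconis, M. McGrath and J. Pitman, *Riffle shuffles, cycles, and descents*, Combinatorica 15 (1995), 11–29.
5. P. Diaconis, C. Y. A. Pang and A. Ram, *Hopf algebras and Markov chains: two examples and a theory*, J. Algebraic Combin. 39 (2014), 527–585.
6. G. Felder and A. P. Veselov, *Coxeter group actions on the complement of hyperplanes and special involutions*, J. Eur. Math. Soc. 7 (2005), 101–116; arXiv:math/0311190.
7. I. M. Gessel and C. Reutenauer, *Counting permutations with given cycle structure and descent set*, J. Combin. Theory Ser. A 64 (1993), 189–215.
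8. P. Hanlon, *The fixed-point partition lattices*, Pacific J. Math. 96 (1981), 319–341.
9. P. Hersh and V. Reiner, *Representation stability for cohomology of configuration spaces in $\mathbb R^d$*, Int. Math. Res. Not. (2017), 1433–1486.
10. T. Hyde, *Polynomial factorization statistics and point configurations in $\mathbb R^3$*, Int. Math. Res. Not. (2020); arXiv:1802.00305.
11. T. Hyde and J. C. Lagarias, *Polynomial splitting measures and cohomology of the pure braid group*, Arnold Math. J. 3 (2017), 219–249; arXiv:1604.05359.
12. G. I. Lehrer, *On the Poincaré series associated with Coxeter group actions on complements of hyperplanes*, J. London Math. Soc. 36 (1987), 275–294.
13. P. Orlik and L. Solomon, *Combinatorics and topology of complements of hyperplanes*, Invent. Math. 56 (1980), 167–189.
14. D. Petersen and P. Tosteson, *Factorization statistics and bug-eyed configuration spaces*, Geom. Topol. 25 (2021); arXiv:2004.06024.
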